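\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}

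\title[Calder\'on projector for rough and large perturbations]{Calder\'on projector for rough and large nonlocal perturbations of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the Calder\'on projector of a Dirac operator perturbed by any compact Hermitian form on $L^2_{1/2}$. It is continuous in the form norm as long as the dimension of the space of inner solutions is constant, and the index $1/2$ is optimal. For perturbations acting along the fibres of a submersion, the condition on inner solutions can be omitted exactly when the base has no compact component. As an application, the Calder\'on projector for the Hessian of the perturbed Chern--Simons function is continuous for all connections and all holonomy perturbations, provided the loops are disjoint or suitably thickened. For general loop systems this is false.
\end{abstract}

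\maketitle

\section{Introduction}

In this article we study how far the continuity of the Calder\'on projector of a Dirac operator survives perturbations that are rough, nonlocal and large. The question comes from gauge theory.

Taubes \cite{Ta} and Floer \cite{Fl} make the Chern--Simons function of a 3-manifold nondegenerate by adding a function $f$ of the holonomies along a system of thickened loops. The Hessian at a connection $A$ then leads to an operator $D_{A,f}$, the sum of a Dirac operator and a nonlocal term. To compute its spectral flow by Nicolaescu's splitting formula \cite{Ni}, one needs its Calder\'on projector to vary continuously on each piece of a decomposition. For an operator $T$ on a bundle $E$ over a manifold $X$ with boundary $\Sigma$, the Calder\'on projector $C(T)$ is the orthogonal projection of $L^2(\Sigma,E)$ onto the space $\Lambda(T)$ of boundary values of solutions of $Tu=0$. The solutions with boundary value zero are called \emph{inner}. They form a space $Z(T)$.

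The main theorem of Himpel, Kirk and Lesch \cite[Theorem 3.16]{HKL} concerns $T=D+V$. There $D$ is a Dirac operator in cylindrical form near $\Sigma$, and $V$ is a bounded self-adjoint operator on $L^2$ supported away from a collar of $\Sigma$. The theorem says that $C(D+V)$ is continuous in the coefficients of $D$ and in the operator norm of $V$, as long as $\dim Z(D+V)$ is constant. (Their space $Z_0$ consists of two copies of $Z$.) They verify this last condition by a Neumann series, and obtain the continuity of $C(D_{A,f})$ for $A$ near the flat connections and $f$ small \cite[Theorem 3.19]{HKL}.

The dependence on the differential operator has since been studied in much greater generality. Boo\ss-Bavnbek, Lesch and Zhu \cite{BLZ} treat first order operators without product structure. Boo\ss-Bavnbek, Deng, Zhou and Zhu \cite{BDZZ} treat elliptic differential operators of any order, again with constant dimensions of the spaces of inner solutions. For norm continuous bounded perturbations without inner solutions, the Cauchy data spaces were already known to be continuous in an abstract space of boundary values \cite{BF}. Local coefficients of Besov regularity occur in \cite{Ng}.

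We are concerned with the perturbation $V$. Throughout, $X$ is a compact connected Riemannian manifold of dimension $m\ge2$ with boundary $\Sigma\ne\emptyset$. Let $\cD$ be the space of Dirac operators on $E$, not necessarily cylindrical (Section \ref{sec:bvp}). Let $\cV$ be the Banach space of compact Hermitian operators from $L^2_{1/2}(X,E)$ to its antidual.

\begin{thmA}
For all $(D,V)\in\cD\times\cV$ the space $\Lambda(D+V)$ is Lagrangian in $L^2(\Sigma,E)$, and $C(D+V)-C(D)$ is compact. For each $k\ge0$ the map
\[
\{(D,V)\in\cD\times\cV\mid \dim Z(D+V)=k\}\to\cB(L^2(\Sigma,E)),\qquad (D,V)\mapsto C(D+V),
\]
is continuous. For every $D$ and every $s>1/2$, continuity in $V$ fails for the norm of $\cB(L^2_s,(L^2_s)')$, even if $k=0$ and $V$ is a smoothing operator supported in a fixed interior ball.
\end{thmA}

This contains the main theorem of \cite{HKL}. There is no condition on the support of $V$, and $V$ may be unbounded on $L^2$; potentials in the scale invariant space $L^m$ are allowed. Moreover, a sequence of bounded self-adjoint operators converges in $\cV$ as soon as it converges in the \emph{weak} operator topology.

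Next we ask how nonlocal $V$ may be if nothing is assumed about $Z$. Let $O\subset X\setminus\Sigma$ be a nonempty open set such that every component of $X\setminus O$ meets $\Sigma$. Let $\pi:O\to Y$ be a submersion onto a manifold of dimension less than $m$. Denote by $\cV_\pi$ the space of bounded self-adjoint operators $V$ on $L^2(X,E)$ which satisfy $V=1_SV1_S$ for some compact $S\subset O$ and commute with multiplication by $h\circ\pi$ for all $h\in C_0^\infty(Y)$. These operators are arbitrarily nonlocal along the fibres. If $Y$ is a point and $O$ is the complement of a closed collar, they are the operators of \cite{HKL}.

\begin{thmB}
If $Y$ has no compact component, then $Z(D+V)=0$ throughout $\cD\times\cV_\pi$, and $C$ is continuous on this whole space. If $Y$ has a compact component, then for every $D\in\cD$ the map $V\mapsto C(D+V)$ is discontinuous on $\cV_\pi$, even for the operator norm.
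\end{thmB}

We then decide whether the two smallness hypotheses on $(A,f)$ in \cite{HKL} are necessary. The answer depends on the loops. Call a system $\ell_j:D^2\times S^1\to X$ of thickened loops \emph{layered} if there is a function $\phi$ on $X$ without critical points such that $\phi(\ell_j(x,u))$ depends only on $x$. Every disjoint system is layered. Any finite family of elements of $\pi_1X$ is represented by a layered system which is \emph{based}, that is, has a common base disc as in \cite{HKL} (Proposition \ref{prop:layered}).

\begin{thmC}
For any loop system, $C(D_{A,f})$ is defined for all $A\in L^3$ and $f\in C^2(SU(n)^N)$. If the system is layered, then at every $(A,f)$ with $A\in L^6$ there are no inner solutions, and the projector is continuous for the $L^3\times C^2$ topology. In particular it is continuous on the product of the space of all $L^2_1$ connections with the space of all perturbations.
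\end{thmC}

For general based systems neither smallness hypothesis can be dropped. Call $(A,f)$ a \emph{jump point} if it is a $C^\infty$ limit of pairs $(A',f')$ with $\|C(D_{A',f'})-C(D_{A,f})\|=1$. Here we require all the connections to be smooth and trivial near $\Sigma$, and all the functions to be conjugation invariant polynomials.

\begin{thmD}
Let $X$ be an oriented 3-manifold and $n\ge2$.
\begin{enumerate}
\item For every metric on $X$ there is a based system of three loops with a jump point $(A,f)$ in which $A$ is the trivial connection.
\item Suppose $X$ contains a Riemannian product of a disc and a circle. Then there is a based system of two loops with jump points $(A_k,f^{(k)})$, $k\ge0$, such that $A_0$ is trivial and $f^{(k)}\to0$ in $C^\infty$.
\end{enumerate}
\end{thmD}

Every $X$ has metrics as in (2). By Theorem C, one loop does not suffice. We do not know whether (2) holds for all metrics, or whether $L^6$ can be replaced by $L^3$ in Theorem C.

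Several of our tools are borrowed. Replacing the invertible double by a local boundary problem goes back to \cite{HKL,BLZ}. Duality and interpolation are used for the continuity question in \cite{BDZZ}, and Lagrangians are described by unitaries as in \cite{KL}. Our Carleman estimate is a global version of the usual one for Dirac operators \cite[Chapter 8]{BW}. In \cite{BMW} that estimate is applied to perturbations obeying a pointwise bound, which holonomy perturbations do not obey. The observation here is that it is enough for the perturbation to commute with the weight. Loops lying in parallel surfaces are familiar from work on the Atiyah--Floer conjecture \cite{DS}.

Section 2 describes the perturbations. Theorems A, B and C are proved in Section 3, and Theorem D in Section 4.

\section{Basic set-up}

\subsection{Connections and loop systems}
Let $X$ be an oriented 3-manifold and give $\fg=su(n)$, $n\ge2$, the inner product $-\tr$. An $SU(n)$ bundle over $X$ is trivial, so we regard connections as $\fg$-valued 1-forms. The odd signature operator acts on pairs of a $\fg$-valued function and a $\fg$-valued 1-form by
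\[
D_A(b,c)=(d_A^*c,\ *d_Ac+d_Ab).
\]
We complexify real operators when needed. This does not change the norm of a difference of Calder\'on projectors.

A \emph{loop system} consists of embeddings $\ell_1,\dots,\ell_N:D^2\times S^1\to X\setminus\Sigma$. It is \emph{disjoint} if the images are disjoint. It is \emph{based} if the $\ell_j$ coincide on $D^2\times I$ for a closed arc $I$ around $1\in S^1$. Fix a smooth function $\eta\ge0$ on $D^2$, not identically zero, which vanishes near $\partial D^2$.

Put $\cK=L^2(S^1,\fg^N)$. Restriction of 1-forms to the loops,
\[
(Jc)(x)=\bigl(u\mapsto c(\partial_u\ell_j(x,u))\bigr)_{j=1}^N,
\]
is a bounded operator from $L^2(X,T^*X\otimes\fg)$ to $L^2(D^2,\cK)$. The holonomy $\hol:\cK\to SU(n)^N$ is smooth. Its first and second derivatives are single and double integrals of the variations, multiplied by unitary matrices, so they are bounded on $\cK$ (see \cite[Lemma 2.6]{BH} and the proof of \cite[Lemma 2.3]{HKL}). The perturbation associated with $f\in C^2(SU(n)^N)$ is
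\[
h_f(A)=\int_{D^2}f\bigl(\hol((JA)(x))\bigr)\,\eta(x)\,d^2x .
\]
Gauge invariance requires $f$ to be suitably conjugation invariant, but our positive results do not use this.

\subsection{The Hessian of a perturbation}
The Hessian of $h_f$ at $A$ is represented by
\begin{equation}\label{eq:Q}
Q_{A,f}=J^*MJ,\qquad (My)(x)=\eta(x)\,(f\circ\hol)''\bigl((JA)(x)\bigr)\,y(x).
\end{equation}
This formula makes sense for every $A\in L^2$. It defines a self-adjoint operator on $L^2$ which is linear in $f$, depends on $A$ only through $JA$, and has norm at most a constant times $\|f\|_{C^2}$. We extend it by zero to functions and put
\[
D_{A,f}=D_A-4\pi^2Q_{A,f}.
\]

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item If $A_k\to A$ in $L^2$ and $f_k\to f$ in $C^2$, then $Q_{A_k,f_k}\to Q_{A,f}$ strongly.
\item If $\phi\in C^\infty(X,\rr)$ and $\phi(\ell_j(x,u))$ depends only on $x$, then $Q_{A,f}$ commutes with multiplication by $\phi$.
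\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the norm bound allows us to assume $f_k=f$. Every subsequence has a further subsequence along which $(JA_k)(x)\to(JA)(x)$ in $\cK$ for almost every $x$. Now apply dominated convergence in \eqref{eq:Q}.

For (2), write $\phi(\ell_j(x,u))=\bar\phi(x)$. Then $J\phi=\bar\phi J$ and $\phi J^*=J^*\bar\phi$, and $M$ commutes with $\bar\phi$.
\end{proof}

\subsection{Layered systems}
The next lemma holds in every dimension $m\ge2$.

\begin{lemma}\label{lem:extend}
Let $S\subset X\setminus\Sigma$ be compact, and suppose that every component of $X\setminus S$ meets $\Sigma$. A smooth function without critical points near $S$ agrees on $S$ with a smooth function without critical points on $X$.
\end{lemma}

\begin{proof}
Extend the function from a small neighborhood of $S$ to a Morse function $\phi_1$ on the double $X_1\supset X$. It has finitely many critical points, none of them in $S$. Each component of $X_1\setminus S$ has dimension at least two and meets $X_1\setminus X$. Hence some diffeomorphism $\Psi$ supported in $X_1\setminus S$ moves all the critical points into $X_1\setminus X$. Take the restriction of $\phi_1\circ\Psi^{-1}$ to $X$.
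\end{proof}

\begin{prop}\label{prop:layered}
Every disjoint system is layered. Any $g_1,\dots,g_N\in\pi_1X$ are represented by the loops of a based layered system.
\end{prop}

\begin{proof}
The complement of disjoint solid tori in $X$ is connected. Apply Lemma \ref{lem:extend} to the function which equals $x_1$ on each of them.

For the second assertion, let $F$ be a disc with $N$ holes. Choose embedded annuli $\beta_j:[-1,1]\times S^1\to F$ which coincide on $[-1,1]\times I$ and whose cores freely generate $\pi_1F$. For instance, take nested ovals with a common arc, the $j$th one enclosing the first $j$ holes. Thickening an embedded bouquet gives an embedding $F\times[-1,1]\subset X\setminus\Sigma$ which sends these generators to the $g_j$. Put $\ell_j(x,u)=(\beta_j(x_2,u),x_1)$. The complement of the handlebody $F\times[-1,1]$ is connected, so Lemma \ref{lem:extend} applies to the projection onto $[-1,1]$.
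\end{proof}

\section{The Calder\'on projector for form perturbations of Dirac operators}

\subsection{Two invertible boundary problems}\label{sec:bvp}
Let $E\to X$ be a Hermitian bundle and $\nu$ the inward unit conormal. The space $\cD$ consists of the formally self-adjoint first order differential operators $D$ with smooth coefficients such that:
\begin{itemize}
\item the symbol $\cl(dh)=[D,h]$ satisfies the Clifford relations of some metric $g_D$;
\item $\gamma=\cl(\nu)$ satisfies $\gamma^2=-1$.
\end{itemize}
Writing $\varrho$ for restriction to $\Sigma$, we have Green's formula
\begin{equation}\label{eq:green}
\ip{Du}{v}-\ip{u}{Dv}=-\ip{\gamma\varrho u}{\varrho v}
=-i\ip{\varrho_+u}{\varrho_+v}+i\ip{\varrho_-u}{\varrho_-v}.
\end{equation}
Here $\varrho_\pm=\Pi_\pm\varrho$, and $\Pi_\pm=\frac12(1\mp i\gamma)$ projects onto the $\pm i$ eigenbundle $E_\pm$ of $\gamma$. A subspace $\Lambda\subset L^2(\Sigma,E)$ is \emph{Lagrangian} if $\gamma\Lambda=\Lambda^\perp$. We shall use the weak unique continuation property \cite[Chapter 8]{BW}: a solution of $Du=0$ which vanishes on $\Sigma$, or on a nonempty open set, is zero.

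We give $\cD$ the metric
\begin{equation}\label{eq:metric}
\|D-D'\|_{L^2_1(X)\to L^2(X)}+\|\gamma-\gamma'\|_{L^2_{1/2}(\Sigma)\to L^2_{1/2}(\Sigma)}
\end{equation}
(compare \cite[Section 7]{BLZ}). The families of \cite{HKL} are continuous in this metric. Indeed, let $D_k=\gamma_k(\partial_x+B_k)$ near $\Sigma$, with $\gamma_kB_k=-B_k\gamma_k$, and let the coefficients converge uniformly to those of $D$. Then $\gamma_k\to\gamma$ on $L^2(\Sigma)$. The elliptic estimates for the $B_k$ are uniform and $\|B_k\gamma_k\xi\|=\|B_k\xi\|$, so the $\gamma_k$ are uniformly bounded on $L^2_1(\Sigma)$. By interpolation, $\gamma_k\to\gamma$ on $L^2_{1/2}(\Sigma)$.

The tangential symbol of $D$ anticommutes with $\gamma$, so it interchanges $E_+$ and $E_-$. Therefore $\varrho_\pm u=0$ are elliptic boundary conditions, adjoint to each other \cite[Section 7]{BB}. That is, the restrictions of $D$ to $\{u\in L^2_1\mid\varrho_\pm u=0\}$ are mutually adjoint Fredholm operators in $L^2$. By \eqref{eq:green} with $v=u$, an element of either kernel vanishes on $\Sigma$, and hence is zero. Thus the two operators have inverses
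\[
G_\pm:L^2(X)\to L^2_1(X),\qquad G_\pm^*=G_\mp .
\]
Fix a bounded right inverse $e:L^2_{1/2}(\Sigma)\to L^2_1(X)$ of $\varrho$, and define
\[
K_\pm=(1-G_\pm D)e,\qquad U_D=\varrho_-K_+ .
\]
Then $K_\pm\xi$ is the solution of $Du=0$ with $\varrho_\pm u=\Pi_\pm\xi$. Applying \eqref{eq:green} to the pairs $(K_\pm\xi,G_\mp y)$ and $(K_+\xi,K_-\xi')$ gives the formal adjoints
\begin{equation}\label{eq:adj}
K_\pm^*=\mp i\varrho G_\mp,\qquad U_D^*=\varrho_+K_- .
\end{equation}

Write $\cH=L^2_{1/2}(X,E)$, and let $\cH'$ be its antidual. The space $\cH$ is the interpolation space halfway between $L^2$ and $L^2_1$, and $C_0^\infty(X\setminus\Sigma,E)$ is dense in it \cite[Chapter 1, Sections 9 and 11]{LM}. So $\cH'$ is a space of distributions on $X\setminus\Sigma$.

\begin{lemma}\label{lem:maps}
The operators
\[
G_\pm:\cH'\to\cH,\qquad K_\pm:L^2(\Sigma)\to\cH,\qquad U_D:L^2(\Sigma)\to L^2(\Sigma)
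\]
are bounded, and they depend continuously on $D\in\cD$ in norm.
\end{lemma}

\begin{proof}
Let primes refer to a second operator $D'$. Every $u\in L^2_1$ equals $G_\pm Du+K_\pm\Pi_\pm\varrho u$. For $u=G'_\pm y$ this gives
\[
G'_\pm=G_\pm+\bigl(G_\pm(D-D')+K_\pm(\Pi_\pm-\Pi'_\pm)\varrho\bigr)G'_\pm .
\]
The norm of the bracket on $L^2_1$ is at most a constant times \eqref{eq:metric}. Hence $G_\pm:L^2\to L^2_1$ is continuous in $D$. So are $K_\pm:L^2_{1/2}(\Sigma)\to L^2_1(X)$ and the operators $\varrho_\mp K_\pm$ on $L^2_{1/2}(\Sigma)$. Taking adjoints and using \eqref{eq:adj}, we obtain extensions
\[
G_\pm:(L^2_1(X))'\to L^2(X),\quad K_\pm:L^2_{-1/2}(\Sigma)\to L^2(X),\quad U_D:L^2_{-1/2}(\Sigma)\to L^2_{-1/2}(\Sigma),
\]
which are also continuous in $D$. Interpolate halfway between the two sets of bounds.
\end{proof}

Let $\cM=\{u\in\cH\mid Du\in\cH'\}$. We say that $u\in\cM$ has the \emph{boundary value} $\varrho u\in L^2(\Sigma)$ if \eqref{eq:green} holds for all $v\in L^2_1$. This determines $\varrho u$. It is classical that a solution of $Du=0$ in $L^2_{1/2}$ has such a boundary value; see \cite{Se} and \cite[Section 2.3]{BLZ}. If $Du=0$ on a collar, it is the boundary value used in \cite{HKL}.

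\begin{lemma}\label{lem:trace}
Every $u\in\cM$ has a boundary value, and \eqref{eq:green} holds for all $u,v\in\cM$. For $y\in\cH'$ and $\xi\in L^2(\Sigma)$, the unique $u\in\cM$ with $Du=y$ and $\varrho_\pm u=\Pi_\pm\xi$ is $G_\pm y+K_\pm\xi$. Moreover,
\begin{equation}\label{eq:other}
\varrho_-(G_+y+K_+\xi)=U_D\xi-iK_-^*y .
\end{equation}
\end{lemma}

\begin{proof}
Approximate $y$ and $\xi$ by smooth data. By Lemma \ref{lem:maps} and \eqref{eq:adj}, the corresponding sections converge to $G_\pm y+K_\pm\xi$ in $\cH$, and their traces converge in $L^2(\Sigma)$. So $G_\pm y+K_\pm\xi$ has the stated properties, and \eqref{eq:green} holds for any two sections of this form.

If $u\in\cM$, then $u-G_+Du$ solves the homogeneous equation. Hence it has a boundary value, and so does $u$. If $Du=0$ and $\varrho_\pm u=0$, then \eqref{eq:green} with $v=G_\mp y'$ gives $\ip{u}{y'}=0$ for all $y'\in L^2$. This proves uniqueness, and shows that every element of $\cM$ has the above form.
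\end{proof}

\subsection{Existence and continuous dependence}
Recall that $\cV$ consists of the compact operators $V:\cH\to\cH'$ with $V^*=V$. We record two sources of examples.
\begin{itemize}
\item The inclusion $\iota:\cH\to L^2$ is compact. A bounded self-adjoint operator $V$ on $L^2$ therefore gives an element $\iota^*V\iota$ of $\cV$, and weakly convergent sequences become norm convergent.
\item We have $\cH\subset L^{2m/(m-1)}$. By H\"older's inequality and approximation by bounded potentials, the Hermitian potentials in $L^m$ map continuously into $\cV$. Those in $L^{2m}$ are even compact as operators $\cH\to L^2$.
\end{itemize}
For $T=D+V$ we define
\[
\ker T=\{u\in\cH\mid Du+Vu=0\}\subset\cM,\qquad
\Lambda(T)=\varrho(\ker T),\qquad Z(T)=\ker T\cap\ker\varrho .
\]

\begin{thm}\label{thm:main}
For $(D,V)\in\cD\times\cV$ the space $Z(T)$ is finite dimensional, $\Lambda(T)$ is Lagrangian, and $C(T)-C(D)$ is compact. The condition $Z(T)=0$ is open, and $C(T)$ is continuous on each set on which $\dim Z(T)$ is constant.
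\end{thm}

\begin{proof}
The operator $F=1+G_+V$ on $\cH$ is Fredholm of index zero. By Lemma \ref{lem:trace},
\begin{equation}\label{eq:LS}
u\in\ker T\text{ and }\varrho_+u=\Pi_+\xi\iff Fu=K_+\xi .
\end{equation}
Since $V$ is Hermitian, \eqref{eq:green} gives $\|\varrho_+u\|=\|\varrho_-u\|$ for $u\in\ker T$. Hence $\ker F=Z(T)$. In the same way $\ker(1+G_-V)=Z(T)$. In particular $Z(T)=0$ if and only if $F$ is invertible, which is an open condition.

The range of $F$ is the annihilator of the kernel of $1+VG_-$ on $\cH'$. If $y'$ lies in this kernel, then $G_-y'\in\ker(1+G_-V)=Z(T)$. Thus $K_+^*y'=-i\varrho G_-y'=0$. Also $\ip{G_+y}{y'}=\ip{y}{G_-y'}=0$ whenever $y\perp Z(T)$. We conclude that
\begin{equation}\label{eq:range}
K_+\xi+G_+y\in\operatorname{range}F\qquad\text{for all }\xi\in L^2(\Sigma)\text{ and all }y\perp Z(T).
\end{equation}

By \eqref{eq:LS} and \eqref{eq:range}, $\varrho_+$ maps $\ker T$ onto $L^2(\Sigma,E_+)$. Likewise $\varrho_-$ maps it onto $L^2(\Sigma,E_-)$. So $\Lambda(T)$ is the graph of a unitary $U_T:L^2(\Sigma,E_+)\to L^2(\Sigma,E_-)$. Both $\gamma\Lambda(T)$ and $\Lambda(T)^\perp$ equal the graph of $-U_T$, and therefore $\Lambda(T)$ is Lagrangian.

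Extend $U_T$ by zero on $L^2(\Sigma,E_-)$. Let $P$ be the orthogonal projection of $\cH$ onto $\ker F$, and let $F^\dagger=(F^*F+P)^{-1}F^*$ be the pseudoinverse, the adjoint being taken in $\cH$. Then $u=F^\dagger K_+\xi$ solves \eqref{eq:LS}. Formula \eqref{eq:other} with $y=-Vu$ yields
\[
U_T=U_D+iK_-^*VF^\dagger K_+,\qquad C(T)=\tfrac12(1+U_T+U_T^*).
\]
This shows that $C(T)-C(D)$ is compact. Where $\dim\ker F$ is constant, $P$ is locally the Riesz projection of $F^*F$ for a fixed small circle around $0$. Hence $P$ and $F^\dagger$ are continuous there. Lemma \ref{lem:maps} finishes the proof.
\end{proof}

The following proposition completes the proof of Theorem A.

\begin{prop}
Let $D\in\cD$, and fix a ball in the interior of $X$. There are self-adjoint smoothing operators $V_k$ of rank two, supported in the ball, with these properties: $V_k\to0$ in $\cB(L^2_s,(L^2_s)')$ for all $s>1/2$, $Z(D+V_k)=0$, and $C(D+V_k)$ is independent of $k$ and different from $C(D)$.
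\end{prop}

\begin{proof}
Choose $0\ne w\in\ker D$. By unique continuation there are smooth sections $h$ and $\chi$, with disjoint supports in the ball, and a real function $\theta$ such that $\ip{h}{w}\ne0$ and $\ip{i\cl(d\theta)\chi}{\chi}>0$. For large $k$ put
\[
\chi_k=t_ke^{ik\theta}\chi,\qquad e_k=D\chi_k,
\]
where $t_k=O(k^{-1/2})$ is chosen so that $\ip{e_k}{\chi_k}=1$. The norm of $e_k$ is $O(k^{1/2})$ in $L^2$ and $O(k^{-1/2})$ in $(L^2_1)'$. So it is $O(k^{1/2-s})$ in $(L^2_s)'$ for $0\le s\le1$. Hence
\[
V_ku=\ip{u}{h}e_k+\ip{u}{e_k}h
\]
tends to zero as asserted.

Put $T'=D-\ip{\cdot}{h}h$, and let $u\in\ker(D+V_k)$. Pairing the equation with $\chi_k$ gives $\ip{u}{e_k}=-\ip{u}{h}$. It follows that $v=u+\ip{u}{h}\chi_k$ lies in $\ker T'$. The map $u\mapsto v$ preserves boundary values, and it is injective because $\ip vh=\ip uh$. Thus $Z(D+V_k)$ injects into $Z(T')$, and $\Lambda(D+V_k)\subset\Lambda(T')$. The last two spaces are Lagrangian, so they are equal.

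Suppose $v\in\ker T'$ and $\varrho v\in\Lambda(D)$. Green's formula gives $0=\ip{Dv}{w}=\ip vh\ip hw$. Hence $\ip vh=0$ and $Dv=0$. This shows that $Z(T')=0$. It also shows that $\varrho w\notin\Lambda(T')$, since $\varrho v=\varrho w$ would force $v=w$.
\end{proof}

\subsection{Unique continuation for large perturbations}

\begin{lemma}\label{lem:carleman}
Let $D\in\cD$, and let $\phi\in C^\infty(X,\rr)$ have no critical points. There are $\lambda,C>0$ such that, with $\psi=e^{\lambda(\phi-\min\phi)}$,
\[
\tau^{1/2}\|v\|+\|v\|_{\cH}\le C\|e^{\tau\psi}De^{-\tau\psi}v\|
\]
for all $\tau\ge1$ and all $v\in L^2_1$ with $\varrho v=0$.
\end{lemma}

\begin{proof}
We may assume $\min\phi=0$ and $v\in C_0^\infty(X\setminus\Sigma,E)$. Let $P=\cl(d\phi)^{-1}D$, with formally symmetric and skew parts $P_s$ and $P_a$. For real $h$, the commutator $[P_a,h]$ is the Hermitian part of $\cl(d\phi)^{-1}\cl(dh)$. This is the scalar $g_D(dh,d\phi)/g_D(d\phi,d\phi)$. Therefore $[P_a,\phi]=1$, and $[P_s,P_a]$ has order at most one.

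Let $\lambda\ge1$ and $\mu=\tau\lambda e^{\lambda\phi}$, so that $\mu\ge\lambda$. Then $e^{\tau\psi}Pe^{-\tau\psi}=P-\mu$ and $[P_a,\mu]=\lambda\mu$. Put
\[
a=\|(P-\mu)v\|,\qquad b=\|\mu^{1/2}v\| .
\]
Expanding the square gives
\begin{equation}\label{eq:square}
a^2=\|P_av\|^2+\|(P_s-\mu)v\|^2+\lambda b^2+\ip{[P_s,P_a]v}{v}.
\end{equation}
The section $w=\mu^{-1/2}v$ satisfies $\lambda\|w\|\le b$ and
\[
Pw=\mu^{-1/2}(P-\mu)v+\mu^{1/2}v-\tfrac\lambda2w .
\]
By ellipticity, $\|w\|_{L^2_1}\le C(a+b)$. For a fixed first order operator $L$ we have $\mu^{-1/2}Lv=Lw+\frac\lambda2[L,\phi]w$, and so
\begin{equation}\label{eq:first}
\|\mu^{-1/2}Lv\|\le C_L(a+b),
\end{equation}
with $C_L$ independent of $\lambda$ and $\tau$. Taking $L=[P_s,P_a]$ in \eqref{eq:square} gives $\lambda b^2\le a^2+C(a+b)b$. Fix $\lambda$ so large that this implies $b\le a$.

Now $\mu$ is comparable to $\tau$. Hence $\tau^{1/2}\|v\|\le Ca$, and $\tau^{-1/2}\|v\|_{L^2_1}\le Ca$ by \eqref{eq:first}. The lemma follows from $\|v\|_\cH^2\le C\|v\|\,\|v\|_{L^2_1}$.
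\end{proof}

\begin{thm}\label{thm:ucp}
Let $V\in\cV$ be compact as an operator $\cH\to L^2$. Suppose that $V$ commutes with multiplication by a function $\phi\in C^\infty(X,\rr)$ without critical points. Then for every $D\in\cD$ we have $Z(D+V)=0$, and $(D,V)$ is a point of continuity of $C$ on $\cD\times\cV$.
\end{thm}

\begin{proof}
Let $u\in Z(D+V)$. Then $u=-G_+Vu\in L^2_1$. The weight $e^{\tau\psi}$ is an entire function of $\phi$, so it commutes with $V$. Thus $v=e^{\tau\psi}u$ satisfies $e^{\tau\psi}De^{-\tau\psi}v=-Vv$. By compactness, for every $\epsilon>0$ there is an inequality $\|Vv\|\le\epsilon\|v\|_\cH+C_\epsilon\|v\|$ on $\cH$. Choose first $\epsilon$ small and then $\tau$ large. Lemma \ref{lem:carleman} gives $v=0$. The continuity follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Discontinuities}
We now show how to produce a jump of the projector from an inner solution.

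\begin{lemma}\label{lem:jump}
Let $V,R_0,R_1$ be bounded self-adjoint operators on $L^2$, and put $T=D+V$ and $Z=Z(T)$. Assume that $R_0\ge0$ and that $R_0$ is injective on $Z$. Assume also that some $w\in\ker T$ is orthogonal to $R_0Z$ but not to $R_1Z$. Then there are real pairs $(t,\epsilon)$ arbitrarily close to $(0,0)$ with
\[
\|C(T+tR_0+\epsilon R_1)-C(T)\|=1 .
\]
\end{lemma}

\begin{proof}
Let $T_0$ be the restriction of $T$ to $\{u\in L^2_1\mid\varrho u\perp\Lambda(T)\}$. It is symmetric, since $\Lambda(T)^\perp$ is Lagrangian, and its kernel is $Z$. We claim that its range is $Z^\perp$.

Let $y\in L^2$ be orthogonal to $Z$. By \eqref{eq:range} there is $u$ with $u=G_+(y-Vu)$. Then $u\in L^2_1$, $Tu=y$, and $\xi=\varrho u$ lies in $L^2_{1/2}(\Sigma,E_-)$. Choose $u'\in\ker T$ with $\varrho_-u'=\xi$. Then $u'=K_-\xi-G_-Vu'\in L^2_1$ and $\varrho u'=\xi+U_T^*\xi=2C(T)\xi$. So $u-\frac12u'$ lies in the domain of $T_0$, which proves the claim.

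A densely defined symmetric operator whose range is the orthogonal complement of its finite dimensional kernel is self-adjoint. Thus $T_0$ is self-adjoint. Its resolvent is compact, because its domain lies in $L^2_1$.

With respect to $Z\oplus Z^\perp$, the Schur complement of $T_0+t_0R_0$ on $Z$ is $t_0$ times the compression of $R_0$, up to $O(t_0^2)$. This compression is positive definite. So we may fix $t_0>0$ such that $T_0+t_0R_0$ is invertible. For small $\epsilon$ put
\[
\Gamma_\epsilon=(T_0+t_0R_0+\epsilon R_1)^{-1}R_0^{1/2},\qquad B_\epsilon=R_0^{1/2}\Gamma_\epsilon .
\]
The operator $B_\epsilon$ is compact and self-adjoint, and $\|B_\epsilon-B_0\|=O(\epsilon)$. If $B_\epsilon y=\mu y$ with $\mu\ne0$, then $u=\Gamma_\epsilon y$ satisfies
\begin{equation}\label{eq:pencil}
(T_0+tR_0+\epsilon R_1)u=0,\qquad t=t_0-\mu^{-1}.
\end{equation}
In particular the eigenspace of $B_0$ for $\mu=1/t_0$ is $R_0^{1/2}Z$, and $\Gamma_0$ maps it onto $Z$.

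The eigenvalues of $B_\epsilon$ near $1/t_0$ are $1/t_0+O(\epsilon)$. Along a sequence $\epsilon\downarrow0$, orthonormal eigenvectors for them converge to a basis of $R_0^{1/2}Z$. The image of this basis under $\Gamma_0$ spans $Z$, so it contains a vector $z$ with $\ip{R_1z}{w}\ne0$. We thus obtain solutions $u_\epsilon\to z$ of \eqref{eq:pencil} with $t=O(\epsilon)$. Since $\ip{R_0z}{w}=0$,
\[
\ip{Tu_\epsilon}{w}=-t\ip{R_0u_\epsilon}{w}-\epsilon\ip{R_1u_\epsilon}{w}
=-\epsilon\bigl(\ip{R_1z}{w}+o(1)\bigr)\ne0 .
\]
As $Tw=0$, Green's formula shows that $\varrho u_\epsilon\ne0$. This vector lies in $\Lambda(T+tR_0+\epsilon R_1)$ and is orthogonal to $\Lambda(T)$. So the two projections are at distance one.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose $Y$ has no compact component. Every such manifold carries a function $h$ without critical points \cite{Ph}. Let $V=1_SV1_S\in\cV_\pi$. Add to $S$ the components of $X\setminus S$ which miss $\Sigma$. By the hypothesis on $O$, the result is still a compact subset of $O$. Lemma \ref{lem:extend} gives a function $\phi$ without critical points which equals $h\circ\pi$ on $S$. Then $V$ commutes with $\phi$, and Theorem \ref{thm:ucp} applies.

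Now let $Y_0$ be a compact component, and put $d=\dim Y$. We use the following fact. If $O'\subset O$ is open and $\pi(O')=Y_0$, then any bundle of positive rank over $O'$ has a smooth compactly supported section which does not vanish identically on any fibre of $\pi|_{O'}$. To see this, cover $Y_0$ by finitely many closed balls, over each of which $\pi|_{O'}$ has $d+1$ disjoint sections. This is possible because $d<m$. Choose a finite dimensional space of compactly supported sections of the bundle on which evaluation at the $d+1$ points over $y$ is onto, for every ball and every $y$ in it. Vanishing at these points is a condition of codimension greater than $d$. So almost every section in the space satisfies it for no $y$.

Apply the fact first to the $g_D$-orthogonal complement of $\pi^*T^*Y$ over $\pi^{-1}(Y_0)$. This gives a 1-form $\omega$. Apply it again, over $\{\omega\ne0\}$, to the positive eigenbundle of $i\cl(\omega)$. This gives $u\in C_0^\infty(\pi^{-1}(Y_0),E)$. For $\zeta\in\pi^*T^*Y$ the map $\cl(\zeta)$ anticommutes with $\cl(\omega)$, so $\cl(\zeta)u$ is pointwise orthogonal to $u$. Hence, for real $h$ on $Y$,
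\begin{equation}\label{eq:real}
2i\operatorname{Im}\ip{Du}{(h\circ\pi)u}=-\ip{\cl(d(h\circ\pi))u}{u}=0 .
\end{equation}

Fix a smooth positive density $dy$ on $Y_0$. Write the inner product on $\pi^{-1}(Y_0)$ as $\int(v,v')_y\,dy$, where $(\ ,\ )_y$ is an integral over the fibre. The function $\kappa(y)=(u,u)_y$ is smooth and positive on the compact manifold $Y_0$. The function $r(y)=(Du,u)_y$ is real by \eqref{eq:real}. Define $V$ on the fibre over $y\in Y_0$ by
\[
Vv=-\kappa^{-1}(v,u)_y\,Du-\kappa^{-1}(v,Du)_y\,u+r\kappa^{-2}(v,u)_y\,u,
\]
and by zero elsewhere. Then $V\in\cV_\pi$ and $Vu=-Du$. So $u\in Z(T)$ for $T=D+V$.

Let $R_0$ be multiplication by the indicator function of $\{u\ne0\}$. We have $V=VR_0$, since $Du=0$ almost everywhere on $\{u=0\}$. By unique continuation for $D$, the operator $R_0$ is therefore injective on $\ker T$. This space is infinite dimensional, so it contains some $w\ne0$ orthogonal to $R_0Z(T)$. The bounded pointwise endomorphism $M=\ip{\cdot}{u}\,w/(1+|w|)$ satisfies $\ip{Mu}{w}>0$. Hence one of $R_1=M+M^*$ and $R_1=i(M-M^*)$ satisfies $\ip{R_1u}{w}\ne0$. Both $R_0$ and $R_1$ lie in $\cV_\pi$, and Lemma \ref{lem:jump} gives the discontinuity.
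\end{proof}

\subsection{Application to the perturbed odd signature operator}

\begin{proof}[Proof of Theorem C]
Write $D_{A,f}=D_0+V_{A,f}$, where $D_0$ belongs to the trivial connection and
\[
V_{A,f}=(D_A-D_0)-4\pi^2Q_{A,f}.
\]
The first term is a Hermitian potential depending linearly on $A$. By Lemma \ref{lem:Q}(1) and the examples preceding Theorem \ref{thm:main}, the map $(A,f)\mapsto V_{A,f}$ is continuous from $L^3\times C^2$ to $\cV$. In particular $C(D_{A,f})$ is defined. If $A\in L^6$, then $V_{A,f}:\cH\to L^2$ is compact. For a layered system it commutes with $\phi$, by Lemma \ref{lem:Q}(2). Now apply Theorem \ref{thm:ucp}. The last assertion follows from the embedding $L^2_1\subset L^6$.
\end{proof}

For an arbitrary system we still get the following.

\begin{prop}
The pairs $(A,f)\in L^6\times C^2$ with $Z(D_{A,f})=0$ form an open dense set, on which the Calder\'on projector is continuous. This set contains $(A,0)$ for every $A$. For given $(A,f)$ it contains $(A,sf)$ for all $s$ outside a discrete subset of $\rr$.
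\end{prop}

\begin{proof}
Openness and continuity come from Theorem \ref{thm:main}. The potential $V_{A,0}$ commutes with all functions, so $Z(D_{A,0})=0$ by Lemma \ref{lem:extend} (with $S=\emptyset$) and Theorem \ref{thm:ucp}. Thus the affine family $s\mapsto1+G_+V_{A,sf}$ is invertible at $s=0$. By the analytic Fredholm theorem it is invertible outside a discrete set.
\end{proof}

\section{Two examples}

We now prove Theorem D. At the trivial connection the equations are those of magnetostatics. Each loop carries a current, determined by the circulation of the field along the other loops. We shall arrange that some of the loops generate a field with compact support, as in a coaxial cable. A further loop, the probe $\ell_2$, picks up exactly the circulation needed to sustain their current.

\subsection{A criterion}
Fix a subalgebra $su(2)=\rr H\oplus\fm\subset\fg$. We identify the real plane $\fm$ with $\cc$ so that $\operatorname{ad}H$ is multiplication by $i$. For a loop system put
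\[
(W_jc)(x)=\oint_{\ell_j(x,\cdot)}c .
\]
If $\ell_j$ preserves orientation, then in the coordinates $(x,u)$ on its image
\begin{equation}\label{eq:Wstar}
W_j^*\xi=*(\xi\,dx_1\wedge dx_2),
\end{equation}
and $W_j^*\xi=0$ elsewhere. For $N=3$ put $W=W_1-W_3$ and
\[
f_0(g)=-\tfrac1{4\pi^2}\operatorname{Re}\tr\bigl((g_1-g_3)(g_2-1)\bigr),\qquad
f_1(g)=\tfrac1{8\pi^2}\sum_j\operatorname{Re}\tr\bigl((g_j-1)^2\bigr).
\]
For $N=2$ use the same formulas with $g_3=1$ and $W_3=0$. If $JA=0$, the holonomies of $A+c$ are $1-W_jc$ to first order in $c$. Hence for such $A$
\begin{equation}\label{eq:model}
D_{A,\lambda f_0+tf_1}=D_A-\lambda(W^*\eta W_2+W_2^*\eta W)+t\sum_jW_j^*\eta W_j .
\end{equation}

\begin{lemma}\label{lem:crit}
Let $A$, $c$ and $a'$ be smooth 1-forms supported in $X\setminus\Sigma$, with values in $\rr H$, $\fm$ and $\fm$ respectively. Suppose that
\[
JA=0,\qquad Ja'=0,\qquad \ip{c}{a'}\ne0,
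\]
and that for some $\lambda\in\rr$
\[
d_A^*c=0,\qquad Wc=0,\qquad *d_Ac=W^*(\lambda\eta W_2c).
\]
Then $(A,\lambda f_0)$ is a jump point.
\end{lemma}

\begin{proof}
Let $T=D_{A,\lambda f_0}$. By \eqref{eq:model}, $(0,c)\in Z(T)$. Write $a'=[a,H]$ with $a$ an $\fm$-valued form, and put
\[
R_0=\sum_jW_j^*\eta W_j,\qquad R_1=D_{A+a}-D_A .
\]
Since $Ja=0$, we have $T+tR_0+\epsilon R_1=D_{A+\epsilon a,\,\lambda f_0+tf_1}$. An element of $Z(T)$ killed by $R_0$ is killed by every $\eta W_j$, so it lies in $Z(D_A)=0$. The constant section $w=(H,0)$ satisfies $Tw=0$ and $R_0w=0$. Finally,
\[
\ip{R_1(0,c)}{w}=\ip{c}{[a,H]}\ne0 .
\]
So Lemma \ref{lem:jump} applies.
\end{proof}

In both examples we work in a solid torus $\Omega\times S^1\subset X\setminus\Sigma$, where $\Omega$ is a planar rectangle or disc. We orient $S^1$ so that the product orientation is that of $X$. All the embeddings have the form
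\begin{equation}\label{eq:graph}
\ell(x,u)=(F_u(x),u),
\end{equation}
where $F_u:D^2\to\Omega$ is a smooth loop of orientation preserving embeddings. For $u\in I$ it equals a fixed affine embedding $\iota$. Such maps $\ell$ are embeddings, and they form a based system. We shall use that any two orientation preserving embeddings of $D^2$ in an open disc are isotopic.

\subsection{Three loops in an arbitrary metric}

\begin{proof}[Proof of Theorem D(1)]
Take an embedded annulus with coordinates $(s,u)$, and let $t$ be the signed distance from it. Normal coordinates give a solid torus $\Omega\times S^1$ with metric $dt^2+g_t$, where $\Omega$ is a rectangle in the $(s,t)$-plane. Choose $\iota$, an open rectangle $\Omega'$ with closure in $\iota(\{\eta>0\})$, and an open arc $I'$ whose closure misses $I$.

\emph{The field.} Let $h^{ab}=\sqrt g\,g^{ab}$ for $a,b\in\{s,u\}$, and sum over repeated indices. There is a nonzero $\theta\in C_0^\infty(\Omega'\times I')$ with
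\begin{equation}\label{eq:moments}
\int h^{ab}\theta\,dt=0,\qquad\int(\partial_bh^{ab})\theta\,dt=0\qquad\text{for all }(s,u).
\end{equation}
Indeed, try $\theta=\sum_{l=1}^6\theta_l(s,u)\chi_l(t)$, where the $\chi_l$ are bump functions with disjoint supports. Then \eqref{eq:moments} is a system of five linear equations for six unknowns, with coefficients smooth in $(s,u)$. On the open set where its rank is maximal, the solutions form a smooth bundle of positive rank. Take a nonzero compactly supported section.

By \eqref{eq:moments} we have $\int h^{ab}\partial_b\theta\,dt=0$. Hence
\[
q=-\frac1{\sqrt g}\int_{-\infty}^t\partial_a(h^{ab}\partial_b\theta)\,dt
\]
has compact support in $\Omega'\times I'$. The real 1-form
\[
\sigma=\partial_s\theta\,ds+\partial_u\theta\,du+q\,dt=d\theta+p\,dt,\qquad p=q-\partial_t\theta,
\]
is coclosed by the definition of $q$. If $p\equiv0$, then $\theta$ would be harmonic. If $q\equiv0$, then $\theta$ would be harmonic on each surface $t=\text{const}$. Both are impossible, since $\theta$ is nonzero and has compact support. After scaling $\theta$ we may assume $|\partial_sp|<1$.

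\emph{The currents.} The map $\Psi(s,t,u)=(s+p,t,u)$ is a diffeomorphism, equal to the identity outside $\supp p$. Put
\[
\ell_3(x,u)=(\iota(x),u),\qquad \ell_1=\Psi^{-1}\circ\ell_3 .
\]
The function $t$ is constant on each of these loops, so $W_1\sigma=W_3\sigma=0$. Choose $\zeta\in C_0^\infty(\iota(\{\eta>0\}))$ equal to $1$ on $\Omega'$, and define $\xi$ by $\xi\,d^2x=\iota^*(\zeta\,ds\wedge dt)$. By \eqref{eq:Wstar},
\[
*W^*\xi=\Psi^*(\zeta\,ds\wedge dt)-\zeta\,ds\wedge dt=dp\wedge dt=d\sigma .
\]

\emph{The probe.} Choose $y\in\Omega'$ with $p(y,\cdot)\not\equiv0$, and put $\beta=\partial_up(y,\cdot)$. Then $\int p(y,u)\beta'(u)\,du<0$. Let $\iota'$ be an orientation preserving affine embedding of $D^2$ onto a small disc around $y$. For a function $\delta$ on $D^2$ which is small in $C^1$, define $\ell_2$ by \eqref{eq:graph} with
\[
F_u(x)=\iota'(x)+(0,\delta(x)\beta(u)),\qquad u\in I'.
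\]
On the two arcs between $I$ and $I'$ use isotopies between $\iota$ and $\iota'$. Then
\[
(W_2\sigma)(x)=\delta(x)\int_{I'}p\bigl(\iota'(x)+(0,\delta(x)\beta(u)),u\bigr)\beta'(u)\,du .
\]
If the disc is small, the right side has nonzero derivative with respect to $\delta(x)$ at $0$, for every $x\in D^2$. The function $\xi/\eta$ is smooth. So for small $\kappa>0$ the implicit function theorem gives a smooth $\delta$, of size $O(\kappa)$ in $C^1$, with $W_2\sigma=\kappa\xi/\eta$.

Over $I'$ the image of $\ell_2$ can be made to lie as close to $\{y\}\times I'$ as we like. We may therefore assume that it misses the support of a bump function $\chi\ge0$ with $\chi q\not\equiv0$. Regard real forms as $\fm$-valued via $\rr\subset\cc$. The hypotheses of Lemma \ref{lem:crit} now hold with
\[
A=0,\qquad c=\sigma,\qquad a'=\chi q\,dt,\qquad\lambda=1/\kappa .
\]
Indeed, $a'$ vanishes along all three families of loops, and $\ip{c}{a'}$ is a positive multiple of $\int\chi q^2$.
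\end{proof}

\subsection{Two loops and small perturbations}
Here a strong abelian connection amplifies the field inside the cable, so that a small perturbation suffices.

\begin{proof}[Proof of Theorem D(2)]
Choose an orientation preserving affine embedding $\iota:D^2\to\cc$ with $\iota(\{\eta>0\})\supset\{|z|\le4\}$. Choose $R>15$ such that $\Omega=\{|z|<R\}$ contains $\iota(D^2)$. After rescaling an isothermal coordinate $z=re^{i\vartheta}$, we may regard $\Omega\times S^1$ as part of the given Riemannian product. A 1-form $c$ pulled back from $\Omega$ is $d_A$-coclosed, for $A$ pulled back from $\Omega$, if and only if $d_A\star c=0$. Here $\star$ is the conformally invariant star operator on $\Omega$, and $\star dz=-i\,dz$.

\emph{The field.} Fix smooth functions $\varphi,\chi\ge0$ of $r$ such that
\[
\varphi=1\ \text{ for }r\le1,\quad\varphi=0\ \text{ for }r\ge2,\qquad
\chi=1\ \text{ for }r\le3,\quad\chi=0\ \text{ for }r\ge4 .
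\]
For $k\ge0$ define
\[
A_k=k(\star d\varphi)H=kr\varphi'(r)\,d\vartheta\,H,\qquad
c_k=\begin{cases}e^{k\varphi}dz,&r\le3,\\ i\star d(\chi z),&r\ge2.\end{cases}
\]
The two formulas for $c_k$ agree on $2\le r\le3$. Both $A_k$ and $c_k$ extend by zero to $X$. On $r\le3$ we have
\[
d_{A_k}c_k=ke^{k\varphi}(d\varphi+i\star d\varphi)\wedge dz=2ke^{k\varphi}\,\partial\varphi\wedge dz=0,\qquad\star c_k=-ic_k .
\]
On $r\ge2$ we have $A_k=0$, and $\star c_k$ is exact. Therefore $d_{A_k}^*c_k=0$ everywhere, and $d_{A_k}c_k$ is a 2-form supported in $3\le r\le4$ which does not depend on $k$.

Put $\ell_1(x,u)=(\iota(x),u)$, and define $\xi:D^2\to\cc$ by $\xi\,d^2x=\iota^*d_{A_k}c_k$. Then
\[
W_1c_k=0,\qquad *d_{A_k}c_k=W_1^*\xi .
\]

\emph{The probe.} Let $\vartheta_1=0$ and $\vartheta_2=\pi/2$. For real functions $\delta_1,\delta_2$ on $D^2$ which are small in $C^1$, the maps
\[
e_{j,t}(x)=\bigl(\tfrac12+\tfrac{x_1}4\bigr)\exp i\bigl(\vartheta_j+\tfrac{x_2}4+t\delta_j(x)\bigr),\qquad-1\le t\le1,
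\]
are orientation preserving embeddings into the open unit disc. Define $\ell_2$ by \eqref{eq:graph}, where $F_u$ runs through the following motions and is stationary near the junctions.
\begin{enumerate}
\item Shrink $\iota$ into the unit disc by dilations.
\item For $j=1$ and then for $j=2$: move inside the unit disc to $e_{j,1}$; dilate to $20e_{j,1}$; follow $20e_{j,t}$ from $t=1$ to $t=-1$; and shrink to $e_{j,-1}$.
\item Return inside the unit disc to the end of (1), and reverse (1).
\end{enumerate}
In the region $1\le r\le4$, every track $u\mapsto F_u(x)$ is radial. Hence $JA_k=0$.

The definition of $c_k$ gives $c_k(\partial_r)=\chi e^{k\varphi}e^{i\vartheta}$. Put
\[
\Phi=e^{i\vartheta}\int_0^r\chi e^{k\varphi}\,dr,\qquad M_k=\int_0^\infty\chi e^{k\varphi}\,dr\ge e^k .
\]
The form $c_k-d\Phi$ vanishes on the unit disc and along radial segments. For $r\ge4$ it equals $-M_k\,d(e^{i\vartheta})$. So only the two motions $20e_{j,t}$ contribute to the circulation, and
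\[
(W_2c_k)(x)=2iM_ke^{ix_2/4}\bigl(\sin\delta_1(x)+i\sin\delta_2(x)\bigr).
\]
Fix a small $\kappa>0$, and choose the $\delta_j$ so that
\[
2ie^{ix_2/4}(\sin\delta_1+i\sin\delta_2)=\kappa\xi/\eta .
\]
The system $(\ell_1,\ell_2)$ is now fixed, and it does not depend on $k$. With $\lambda_k=(\kappa M_k)^{-1}$ we have $\lambda_k\eta W_2c_k=\xi$.

Finally let $a'=\chi_1(u)c_k$, where $\chi_1\ge0$ is a bump function supported in $I$. Over $I$ all the loops are tangent to $\partial_u$, so $Ja'=0$. Also $\ip{c_k}{a'}>0$. By Lemma \ref{lem:crit}, each $(A_k,\lambda_kf_0)$ is a jump point. Since $A_0=0$ and $\lambda_k\le\kappa^{-1}e^{-k}$, the proof is complete.
\end{proof}

\end{document}
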